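\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{examples*}{Examples}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Schur}{\mathrm{S}}
\newcommand{\diff}{\mathrm{d}}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\title[Ampleness of Schur powers of cotangent bundles]
{A short proof of the ampleness\\ of Schur powers of cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

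\begin{document}

\begin{abstract}
We give a short proof of Etesse's theorem on the ampleness of Schur powers of
cotangent bundles of generic complete intersections, in the optimal range of
codimensions. The hypersurfaces are treated one at a time, by estimating
degrees of curves with a resultant. The argument applies directly to all large
multi-degrees and improves the degree bound. For the cotangent bundle of a
complete intersection in an \(N\)-dimensional manifold, the bound is
\(N^{O(\log N)}\).
\end{abstract}

\maketitle

\section*{Introduction}
Debarre~\cite{Deb} conjectured that the intersection of at least \(N/2\)
generic hypersurfaces of large degrees in \(\PP^N\) has ample cotangent bundle.
After work of Brotbek~\cite{Bro}, the conjecture was settled by Xie~\cite{Xie}
and by Brotbek and Darondeau~\cite{BD}, whose proof was made effective by
Deng~\cite{Deng}. Etesse~\cite{Ete} then extended it to the Schur power
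\(\Schur^\lambda\Omega_X\) attached to any partition \(\lambda\). If \(\lambda\)
has \(k\) parts, \(N/(k+1)\) hypersurfaces suffice, and in \(\PP^N\) this
number cannot be lowered.

\subsubsection*{Main result}
We give a simpler proof of Etesse's theorem, in the following stronger form.

\begin{mainthm}
Let \(M\) be a smooth projective variety of dimension \(N\) over an
algebraically closed field \(\kk\) of characteristic zero, and let \(\OO_M(1)\)
be very ample. Let \(\lambda=(\lambda_1\geq\dots\geq\lambda_k>0)\) be a
partition, and let \(c\) be a positive integer with \((k+1)c\geq N\) and
\(k\leq N-c\). Put
\[
  \delta=N+k(N-k),\qquad
  \rho=\frac{|\lambda|}{\lambda_k},\qquad
  \ell=\lceil\log_{k+2}(N+1)\rceil .
\]
If \(X\) is the intersection of generic members of
\(|\OO_M(d_1)|,\dots,|\OO_M(d_c)|\), where
\begin{equation}\label{eq:bound}
  d_i\geq 8c\rho\,\delta^{(k+2)\ell+1}\qquad(1\leq i\leq c),
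\end{equation}
then \(\Schur^\lambda\Omega_X\) is ample.
\end{mainthm}

The condition \(k\leq N-c\) only excludes the case
\(\Schur^\lambda\Omega_X=0\). The Main Theorem of~\cite{Ete} reaches the same
conclusion for
\begin{equation}\label{eq:old}
  d_i\geq\Bigl(1+2c\,\frac{|\lambda|+\lambda_1}{\gcd(\lambda_1,\dots,\lambda_k)}
  \,\delta^{(k+1)c}\Bigr)^2 .
\end{equation}
Let us check that \eqref{eq:old} implies \eqref{eq:bound}. The fraction is at
least \(\rho+1\), so the right-hand side of \eqref{eq:old} exceeds
\(16c^2\rho\,\delta^{2(k+1)c}\). Moreover \((k+2)^c\geq1+(k+1)c\geq N+1\), so
\(\ell\leq c\) and \((k+2)\ell+1\leq2(k+1)c\).

\begin{examples*}\mbox{}
\begin{enumerate}
\item For \(\lambda=(1)\) and \(2c\geq N\), the bundle \(\Omega_X\) is ample
once \(d_i\geq8c(2N-1)^{3\lceil\log_3(N+1)\rceil+1}\). The bounds
of~\cite{Xie,Deng} grow faster than exponentially in \(N\). In the smaller
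range \(c\geq2\dim X-2\), and for \(M=\PP^N\), Coskun and Riedl~\cite{CR} have
polynomial bounds.
\item For \(\lambda=(1,1)\), \(N=5\) and \(c=2\), degrees at least
\(8\cdot10^{10}\) suffice, in place of the value \(6\cdot10^{16}\) given
in~\cite{Ete}.
\end{enumerate}
\end{examples*}

\subsubsection*{Key arguments of the proof}
Several ideas come from the earlier proofs. As in~\cite{Bro,BD}, we use the
openness of ampleness to specialize to deformations of Fermat-type equations,
whose differentials have the same shape as the equations themselves. As
in~\cite{Ete}, tangency to a \(k\)-plane provides \(k+1\) scalar equations.
Lemma~\ref{lem:finite} is a version of the dimension count of~\cite{BD,Ete},
which rests there on a result of Benoist~\cite{Ben}. Lemma~\ref{lem:res} is a
classical resultant estimate from Diophantine geometry. It does on a single
curve what Deng's effective form of Nakamaye's theorem does on a universal
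family. Both lemmas are proved in full below.

There are two changes of method. The main one is that the \(c\) equations are
never solved simultaneously. We measure a set of homogeneous coordinates by
the degree of the map that it defines on a curve. Given \(k+2\) disjoint sets
of coordinates, we construct \emph{one} equation, of any large degree, which
forces their union to have small degree whenever each set has small degree. A
single coordinate has degree zero, and each equation lowers the number of sets
by \(k+1\). Hence \(c\geq N/(k+1)\) equations suffice to merge \(N+1\)
coordinates into one set. No relation between the \(d_i\) is needed, so the
degeneration to reducible hypersurfaces used in~\cite{Xie,Ete} to reach all
multi-degrees disappears.

The other change is a direct reduction of all Schur powers to one line bundle
on a Grassmann bundle (Proposition~\ref{prop:schur}). It replaces the flag
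bundles of~\cite{Ete} and the theorem of Laytimi and Nahm~\cite{LN}. The proof
that results uses only textbook facts. In particular, it requires no morphism
to a universal family and no control of base loci.

\subsubsection*{Organization of the paper}
Section~\ref{se:prelim} contains the reduction to Grassmann bundles and the
resultant estimate. Section~\ref{se:outline} states the estimate for one
hypersurface. Section~\ref{se:proof} proves it and deduces the Main Theorem.
Section~\ref{se:hyp} records the consequence for hyperbolicity.

\section{Ampleness, Schur bundles and heights}\label{se:prelim}

\subsection{Ampleness}
A \emph{curve in} a projective scheme \(Y\) is a smooth connected projective
curve \(C\) with a morphism to \(Y\). We write \(D\cdot C\) for the degree of
the pullback of a divisor class \(D\). A vector bundle is \emph{nef} if, on
every curve in \(Y\), all quotient line bundles of its pullback have
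nonnegative degree. We use the following standard facts
\cite[1.4.10, 1.2.17, 6.2.12]{Laz}.
\begin{enumerate}
\item[(A1)] The sum of an ample and a nef \(\mathbb{Q}\)-divisor class is ample.
\item[(A2)] Given a proper morphism \(\mathcal Z\to T\), not necessarily flat,
and a line bundle on \(\mathcal Z\), the points of \(T\) over which this bundle
is ample on the fiber form an open set.
\item[(A3)] Globally generated bundles are nef. Quotients and tensor products
of nef bundles are nef. The tensor product of a nef bundle and an ample line
bundle is ample.
\end{enumerate}

\subsection{Schur bundles and Grassmann bundles}
Let \(Y\subset\PP^n\) be smooth and projective of dimension at least \(k\), and
let \(\hat Y\subset\kk^{n+1}\setminus\{0\}\) be the cone over it. We view the
Grassmann bundle \(\Grass(k,TY)\) as
\[
  G_Y=\bigl\{([x],W)\in Y\times\Grass(k+1,\kk^{n+1})\ :\
  x\in W\subset T_x\hat Y\bigr\}.
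\]
Let \(H\) be the hyperplane class of the first factor and \(P\) the Pl\"ucker
class of the second. The tautological rank \(k\) subbundle \(U\) of the
pullback of \(TY\) has fibers \(\operatorname{Hom}(\kk x,W/\kk x)\), so
\[
  c_1(U^\vee)=P-(k+1)H .
\]

\begin{proposition}\label{prop:schur}
Let \(\lambda\) be a partition with \(k\) parts and let
\(b>2|\lambda|/\lambda_k\) be an integer. If \(P-kbH\) is nef on \(G_Y\), then
\(\Schur^\lambda\Omega_Y\) is ample.
\end{proposition}

\begin{proof}
The bundle \(E=\Omega_Y(2)\) is generated by the sections
\(x_i\,\diff x_j-x_j\,\diff x_i\). We first show that \((\Lambda^kE)(-b)\) is
nef. Let \(f\colon C\to Y\) be a curve and \(\omega\colon\Lambda^kf^*E\to A\) a
quotient line bundle. Choose global sections \(\sigma_1,\dots,\sigma_k\) of
\(f^*E\) with \(\omega(\sigma_1\wedge\dots\wedge\sigma_k)\neq0\). The map
\[
  f^*E\longrightarrow A^{\oplus k},\qquad
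  e\longmapsto\bigl(\omega(\sigma_1\wedge\dots\wedge\sigma_{i-1}\wedge e\wedge
  \sigma_{i+1}\wedge\dots\wedge\sigma_k)\bigr)_{1\leq i\leq k},
\]
sends the \(\sigma_i\) to generically independent sections. Its image \(E'\) is
therefore a vector bundle of rank \(k\) with \(\deg E'\leq k\deg A\). The
quotient \(f^*E\to E'\) lifts \(C\) to a curve in \(G_Y\) on which
\(U^\vee(2)\) pulls back to \(E'\). Hence
\[
  k\deg A\ \geq\ \deg E'=\bigl(P+(k-1)H\bigr)\cdot C\ \geq\ kb\,H\cdot C,
\]
which proves the nefness.

The Schur power \(\Schur^\lambda E\) is a quotient of the tensor product of the
exterior powers of \(E\) given by the columns of \(\lambda\), and \(\lambda_k\)
of these columns have length \(k\). Thus the nef bundle
\(\bigl((\Lambda^kE)(-b)\bigr)^{\otimes\lambda_k}\otimes
E^{\otimes(|\lambda|-k\lambda_k)}\) surjects onto
\[
  (\Schur^\lambda E)(-b\lambda_k)
  =(\Schur^\lambda\Omega_Y)(2|\lambda|-b\lambda_k).
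\]
Since \(2|\lambda|-b\lambda_k<0\), the result follows from (A3).
\end{proof}

\subsection{Heights}
Let \(K=\kk(C)\) be the function field of a smooth connected projective curve.
The \emph{height} of a nonzero finite family \(y=(y_\alpha)\) of elements of
\(K\) is
\[
  h(y)=-\sum_{p\in C}\min_\alpha\ord_p(y_\alpha).
\]
It is the degree of the pullback of \(\OO(1)\) by the map \([y]\) from \(C\) to
projective space, so \(h(y)\geq0\). A zero or empty family has height \(0\) by
convention. The height of a polynomial, or of a family of polynomials, is the
height of the family of all coefficients. The following rules are checked at
each \(p\) separately; the last one is Gauss's lemma.
\begin{enumerate}
\item[(H1)] If the entries of \(y\) are polynomials over \(\kk\) in families
\(y^{(1)},\dots,y^{(s)}\), all multihomogeneous of multidegree
\((e_1,\dots,e_s)\), then \(h(y)\leq\sum_ie_ih(y^{(i)})\).
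\item[(H2)] Raising all entries to the power \(r\geq1\) multiplies the height
by \(r\).
\item[(H3)] If each of \(y^{(1)},\dots,y^{(s)}\) has an entry equal to \(1\),
their concatenation has height at most \(\sum_ih(y^{(i)})\).
\item[(H4)] Nonzero polynomials over \(K\) satisfy \(h(RR')=h(R)+h(R')\).
\end{enumerate}

Recall that the resultant of \(m+1\) forms in \(m+1\) variables is a polynomial
over \(\mathbb Z\) in their coefficients, which vanishes exactly when the forms
have a common projective zero over the algebraic closure. It is homogeneous in
the coefficients of each form, of degree the product of the degrees of the
other forms \cite[Ch.~13, \S1]{GKZ}.

\begin{lemma}\label{lem:res}
Let \(Q=(Q_0,\dots,Q_k)\) be forms of degree \(\delta\) in
\(K[t_0,\dots,t_m]\), where \(m\leq k+1\). Suppose that at some point
\(p\in C\) their coefficients are regular and the specialized forms have only
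finitely many common zeros in \(\PP^m\). Then every common zero
\(y\in K^{m+1}\setminus\{0\}\) of \(Q\) satisfies
\[
  h(y)\leq(k+1)\,\delta^k\,h(Q).
\]
\end{lemma}

\begin{proof}
If \(m=0\), then \(h(y)=0\). Otherwise take \(m\) general \(\kk\)-linear
combinations \(Q'_1,\dots,Q'_m\) of the given forms. Their specializations at
\(p\) still have finitely many common zeros, since each one lowers the
dimension of the zero set of the preceding ones. Some hyperplane misses these
zeros, so the polynomial
\[
  R(v)=\Res\bigl(Q'_1,\dots,Q'_m,\ v_0t_0+\dots+v_mt_m\bigr)\in K[v_0,\dots,v_m]
\]
is nonzero. Its coefficients are forms of degree \(m\delta^{m-1}\) in the
coefficients of \(Q\). It vanishes on the hyperplane \(\sum_j y_jv_j=0\), so it
is divisible by \(\sum_j y_jv_j\). By (H4) and (H1),
\(h(y)\leq h(R)\leq m\delta^{m-1}h(Q)\).
\end{proof}

\section{Outline of the proof}\label{se:outline}

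\subsection{Setting and notation}
We keep the notation of the Main Theorem. Embed \(M\) in \(\PP^n\) by
\(\OO_M(1)\), and choose coordinates \(x_0,\dots,x_n\) such that
\(x_0,\dots,x_N\) have no common zero on \(M\). The variety \(G=G_M\) has
dimension \(\delta\), and \(\delta\geq2k+1\geq k+2\) because \(k<N\). It
carries the ample class
\[
  L=P+2\delta H .
\]
A section \(F\) of \(\OO_M(d)\) is a homogeneous function on \(\hat M\). We
write \(\partial_wF\) for its derivative along a tangent vector \(w\), and set
\[
  Z(F)=\bigl\{([x],W)\in G\ :\ \partial_wF(x)=0\text{ for all }w\in W\bigr\}.
\]
If \(F\) vanishes on a smooth subvariety \(X\subset M\), then
\(G_X\subset Z(F)\).

A curve \(C\) in \(G\), with function field \(K\), is given by a vector
\(x\in K^{n+1}\) and a subspace \(W\subset K^{n+1}\). For a \emph{block}
\(B\subset\{0,\dots,N\}\), put \(x_B=(x_\alpha)_{\alpha\in B}\). By the choice
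of coordinates,
\begin{equation}\label{eq:ends}
  h(x_B)=0\quad\text{if }|B|\leq1,
  \qquad\qquad
  h(x_{\{0,\dots,N\}})=h(x)=H\cdot C .
\end{equation}

\subsection{The estimate for one hypersurface}
In view of Proposition~\ref{prop:schur} and (A2), we look for equations
\(F_1,\dots,F_c\) such that \(H\cdot C\) is a small fraction of \(L\cdot C\)
for every curve \(C\) in \(\bigcap_iZ(F_i)\). They need not define a smooth
variety, or even a complete intersection. We pass from the first equality in
\eqref{eq:ends} to the second by repeated use of the following statement.

\begin{proposition}\label{prop:one}
Let \(B_0,\dots,B_{k+1}\) be disjoint, possibly empty, blocks with union \(B\),
and let \(d\geq4\delta\). There is a section \(F\) of \(\OO_M(d)\) such that
every curve \(C\) in \(Z(F)\) satisfies
\begin{equation}\label{eq:one}
  h(x_B)\leq\delta^{k+2}\Bigl(\,\sum_{j=0}^{k+1}h(x_{B_j})
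  +\frac{2}{d}\,L\cdot C\Bigr).
\end{equation}
\end{proposition}

\section{Proof of the main theorem}\label{se:proof}

\subsection{Choosing the equation}
Fix the data of Proposition~\ref{prop:one}. Write
\(d=(r+1)\delta+\varepsilon\) with \(1\leq\varepsilon\leq\delta\), so that
\(r\delta\geq d-2\delta\geq d/2\). Consider
\[
  F=\sum_Ja_J\,x^{(r+1)J},
\]
where \(x^J\) runs over the monomials of degree \(\delta\) in the variables
\(x_B\), and the \(a_J\) are forms of degree \(\varepsilon\) in
\(x_0,\dots,x_n\). We have
\begin{equation}\label{eq:theta}
  \partial_w\bigl(a_Jx^{(r+1)J}\bigr)=\theta_J(x,w)\,x^{rJ},
  \qquad
  \theta_J(x,w)=x^J\partial_wa_J+(r+1)\,a_J\,\partial_wx^J,
\end{equation}
and \(\theta_J\) has bidegree \((\delta+\varepsilon-1,1)\) in \((x,w)\).

Introduce one variable \(t_j\) for each block \(B_j\). Let \(t^{\bar J}\) be
the monomial obtained from \(x^J\) by replacing \(x_\alpha\) with \(t_j\) for
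\(\alpha\in B_j\), and put
\[
  \Phi_{x,w}(t)=\sum_J\theta_J(x,w)\,x^{rJ}\,t^{\bar J}.
\]
Then \(\Phi_{x,w}(1,\dots,1)=\partial_wF(x)\). Since \(r\geq1\), this form of
degree \(\delta\) involves only the variables \(t_j\) with \(j\) in
\(I(x)=\{j:x_{B_j}\neq0\}\).

\begin{lemma}\label{lem:finite}
For a generic choice of \((a_J)\), the following holds at every point
\(([x],W)\) of \(G\): the forms \(\Phi_{x,w}\), for \(w\in W\), have finitely
many common zeros in the projective space with coordinates
\((t_j)_{j\in I(x)}\).
\end{lemma}

\begin{proof}
The pairs formed by a point of \(G\) and a choice of \((a_J)\) for which the
conclusion fails form a constructible set. As \(\dim G=\delta\), it suffices to
show that over each point \(([x],W)\) the bad choices have codimension at least
\(\delta+1\). We may assume \(|I(x)|=m+1\) with \(1\leq m\leq k+1\). Fix a
basis \(w_0,\dots,w_k\) of \(W\).

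We claim that the linear map
\((a_J)\mapsto(\Phi_{x,w_0},\dots,\Phi_{x,w_k})\) is onto
\(H^0(\PP^m,\OO(\delta))^{k+1}\). Every monomial of degree \(\delta\) on
\(\PP^m\) equals \(t^{\bar J}\) for some \(J\) with \(x^J\neq0\). For such a
\(J\), we must see that \(w\mapsto\partial_w(a_Jx^{(r+1)J})\) can be any linear
form on \(W\). Take \(a_J=\varphi\,\varphi_0^{\varepsilon-1}\), with
\(\varphi,\varphi_0\) linear and \(\varphi_0(x)=1\). If \(\varphi(x)=0\), we
obtain \(x^{(r+1)J}\varphi|_W\), and this gives all linear forms on \(W\) that
vanish at \(x\). If \(\varphi=\varphi_0\), we obtain one whose value at \(x\)
is \(d\cdot x^{(r+1)J}\neq0\), by Euler's formula. The claim follows.

It remains to see that the tuples \((\Phi_0,\dots,\Phi_k)\) of forms of degree
\(\delta\) on \(\PP^m\) with infinitely many common zeros have codimension at
least \(\delta+1\). Since \(m\leq k+1\), in such a tuple some \(\Phi_\nu\)
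fails to lower the dimension of the infinite set
\(\{\Phi_0=\dots=\Phi_{\nu-1}=0\}\). It therefore vanishes on one of the
finitely many positive-dimensional components of this set. For fixed
\(\Phi_0,\dots,\Phi_{\nu-1}\), vanishing on such a component imposes at least
\(\delta+1\) independent linear conditions on \(\Phi_\nu\), because any
\(\delta+1\) distinct points impose independent conditions on forms of degree
\(\delta\).
\end{proof}

\subsection{Bounding the height}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Choose \((a_J)\) as in Lemma~\ref{lem:finite}, and let \(C\) be a curve in
\(Z(F)\), given by \(x\in W\subset K^{n+1}\). Let \(w=(w_0,\dots,w_k)\) be the
basis of \(W\) in reduced echelon form. Each nonzero entry of the matrix \(w\)
is, up to sign, one of its maximal minors. Hence \(h(w)\leq P\cdot C\).

Let \(I=\{j:x_{B_j}\neq0\}\). If \(I\) is empty there is nothing to prove.
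Otherwise, for each \(j\in I\), pick a nonzero entry \(z_j\) of \(x_{B_j}\) and
write
\[
  x_\alpha=z_ju_\alpha\qquad(\alpha\in B_j).
\]
This defines families \(z=(z_j)\) and \(u=(u_\alpha)\). By (H1) and (H3),
\begin{equation}\label{eq:zu}
  h(x_B)\leq h(z)+h(u),\qquad h(u)\leq\sum_jh(x_{B_j}).
\end{equation}

To bound \(h(z)\), consider the following forms in \((t_j)_{j\in I}\), where
the sum is over the \(J\) supported on \(\bigcup_{j\in I}B_j\):
\[
  Q_\nu(t)=\sum_J\theta_J(x,w_\nu)\,u^{rJ}\,t^{\bar J}\qquad(0\leq\nu\leq k).
\]
Their coefficients have multidegree \((\delta+\varepsilon-1,\,1,\,r\delta)\) in
\((x,w,u)\), so (H1) gives
\[
  h(Q)\leq2\delta\,H\cdot C+P\cdot C+r\delta\,h(u)=L\cdot C+r\delta\,h(u).
\]
By construction, \(Q_\nu\bigl((z_j^rt_j)_j\bigr)=\Phi_{x,w_\nu}(t)\). Taking
\(t=(1,\dots,1)\) shows that \((z_j^r)_j\) is a common zero of the \(Q_\nu\),
because \(\partial_{w_\nu}F(x)=0\). At a general point \(p\in C\), all our
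functions are regular, the \(z_j(p)\) are nonzero, \(I(x(p))=I\), and the
\(w_\nu(p)\) form a basis of \(W(p)\). The same identity and
Lemma~\ref{lem:finite} then show that the specializations of the \(Q_\nu\) at
\(p\) have finitely many common zeros. Lemma~\ref{lem:res} and (H2) now give
\[
  r\,h(z)\leq(k+1)\,\delta^k\bigl(L\cdot C+r\delta\,h(u)\bigr).
\]
Since \(r\delta\geq d/2\), it follows that
\[
  h(z)\leq(k+1)\,\delta^{k+1}\Bigl(h(u)+\frac2d\,L\cdot C\Bigr).
\]
Together with \eqref{eq:zu} and the inequality
\(1+(k+1)\delta^{k+1}\leq\delta^{k+2}\), this proves \eqref{eq:one}.
\end{proof}

\subsection{Merging the blocks}

\begin{proof}[Proof of the Main Theorem]
Grow a rooted tree from a single vertex by giving \(k+2\) children to a leaf of
least depth, repeatedly, until there are at least \(N+1\) leaves. Each step
increases the number of leaves by \(k+1\), and \((k+1)c\geq N\), so there are
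at most \(c\) inner vertices. They all have depth at most \(\ell-1\), since
\((k+2)^\ell\geq N+1\). Label \(N+1\) of the leaves by the blocks
\(\{0\},\dots,\{N\}\) and the other leaves by \(\emptyset\). Label each inner
vertex by the union of the blocks of its children. The root then carries
\(\{0,\dots,N\}\).

Number the inner vertices. For the \(i\)th one, let \(F_i\) be the section of
degree \(d_i\) that Proposition~\ref{prop:one} attaches to the blocks of its
children. Choose any remaining \(F_i\) arbitrarily, and put
\(Z=\bigcap_{i=1}^cZ(F_i)\). Let \(C\) be a curve in \(Z\). Substitute the
inequalities \eqref{eq:one} into one another, starting from the root. The
leaves contribute zero by \eqref{eq:ends}, and the term
\(\frac{2}{d_i}L\cdot C\) is multiplied by \(\delta^{k+2}\) at most \(\ell\)
times. Therefore, by \eqref{eq:bound},
\[
  H\cdot C\ \leq\ \delta^{(k+2)\ell}\sum_{i=1}^c\frac{2}{d_i}\,L\cdot C
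  \ \leq\ \frac{L\cdot C}{4\rho\delta}.
\]
In other words, \(L-4\rho\delta H\) is nef on \(Z\).

Let \(b=\lfloor2\rho\rfloor+1\). Since \(\rho\geq1\) and \(\delta>2k\), we have
\(kb\leq3k\rho<2\rho\delta\), and so \(kb+2\delta<4\rho\delta\). Thus
\[
  P-kbH=L-(kb+2\delta)H
\]
is a combination with positive rational coefficients of the ample class \(L\)
and the nef class \(L-4\rho\delta H\). By (A1), it is ample on \(Z\).

The sets \(\bigcap_iZ(s_i)\), for \((s_i)\) in
\(T=\prod_iH^0(M,\OO_M(d_i))\), are the fibers of a closed subset of
\(T\times G\). By (A2), \(P-kbH\) is ample on \(\bigcap_iZ(s_i)\) for generic
\((s_i)\). For generic \((s_i)\), the intersection \(X=\{s_1=\dots=s_c=0\}\) is
also smooth of dimension \(N-c\), by Bertini's theorem, and
\(G_X\subset\bigcap_iZ(s_i)\). Proposition~\ref{prop:schur} shows that
\(\Schur^\lambda\Omega_X\) is ample.
\end{proof}

\begin{remark}
The smoothness of \(M\), which is implicit in~\cite{Ete}, is not essential. If
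\(M\) is singular but the generic \(X\) is smooth, then \(X\) lies in the smooth
locus \(M_{\mathrm{reg}}\). The same proof applies, with \(G\) the closure of
\(\Grass(k,TM_{\mathrm{reg}})\) in \(M\times\Grass(k+1,\kk^{n+1})\).
\end{remark}

\section{An application in hyperbolicity}\label{se:hyp}
A compact complex manifold \(X\) is \emph{\(k\)-infinitesimally hyperbolic} if
its Kobayashi--Eisenman pseudometric on decomposable \(k\)-vectors is bounded
below by a Hermitian norm. This holds whenever \(\Lambda^k\Omega_X\) is ample
\cite[Prop.~3.4]{Dem}. Taking \(\lambda=(1^k)\), for which \(\rho=k\), we
recover the application given in~\cite{Ete} with a smaller bound.

\begin{corollary}
In the setting of the Main Theorem, with \(\kk=\mathbb C\), the intersection of
\(c\geq N/(k+1)\) generic hypersurfaces of degrees at least
\(8ck\,\delta^{(k+2)\ell+1}\) is \(k\)-infinitesimally hyperbolic.
\end{corollary}

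\end{document}
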